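\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Short proofs for time-dependent balls and bins]{Dominance and monopoly
in the time-dependent balls and bins model: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}
At time $n$, a batch of $\sigma_n$ balls is thrown independently into two bins,
a bin holding $m$ balls having weight $m^\alpha$. Sidorova determined when one
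bin takes almost all of the balls (dominance) and when it takes all but finitely
many (monopoly). We give a short, self-contained proof of her classification,
which does not need her regularity conditions (S) and (R). Dominance follows
from a comparison with a fair coin and Chebyshev's inequality. The subcritical,
critical and supercritical regimes for monopoly all come from one application
of Jensen's inequality. One clause of the original classification, concerning
irregular subcritical sequences, is false as stated. We give a counterexample
and replace the clause by a necessary and sufficient condition.}
\end{quote}
\vspace{3ex}

{\small {\bf AMS Subject Classification:} Primary 60C05. Secondary 60G42.}
\vspace{2ex}

\section{Introduction}

In a \emph{balls and bins model with feedback}, each new ball selects a bin with
probability proportional to the $\alpha$-th power of the number of balls in it.
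Suppose there are two bins and the balls arrive singly. For $\alpha=1$ this is
the P\'olya urn, \cite{EP}, in which both bins keep a positive share. For
$\alpha>1$ the share of one bin vanishes, \cite{DFM}, and in fact that bin is
chosen only finitely often, \cite{D, KK}. Rubin's exponential embedding,
described in~\cite{D}, proves this in a few lines.
\smallskip

Sidorova~\cite{S} introduced the \emph{time-dependent} model, in which the balls
arrive in batches of prescribed sizes and Rubin's argument no longer applies.
She found a phase transition at doubly exponential growth of the batches.
Ruszel and Thacker~\cite{RuT} later treated more bins and more general feedback
by stochastic approximation, under a condition that excludes exponential growth.
General weight functions were studied by Launay~\cite{L} for constant batches,
and by Schapira~\cite{Sch} for bounded batches or very strong feedback. As far
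as we know, \cite{S} is still the only work that covers all growth regimes. Our
purpose is to prove its results by much simpler arguments.
\smallskip

We keep the notation of~\cite{S}. Fix $\alpha\ge1$, integers $0<T_0<\tau_0$, and
positive integers $\sigma_1,\sigma_2,\dots$. At time $n$ there are
$\tau_n=\tau_0+\sigma_1+\dots+\sigma_n$ balls, of which $T_n$ lie in the first
bin, and $\Theta_n=T_n/\tau_n$. The dynamics is $T_{n+1}=T_n+B_{n+1}$, where,
given $\F_n=\sigma(B_1,\dots,B_n)$,
\begin{align*}
B_{n+1}\sim\mathrm{Bin}\big(\sigma_{n+1},\psi(\Theta_n)\big),
\qquad
\psi(x)=\frac{x^\alpha}{x^\alpha+(1-x)^\alpha}.
\end{align*}
\emph{Dominance} is the event $\D$ that $\Theta_n\to0$ or $\Theta_n\to1$.
\emph{Monopoly} is the event $\M$ that one of the sequences $(T_n)$ and
$(\tau_n-T_n)$ is bounded.
\smallskip

The classification in~\cite{S} is split into five theorems, which we number in
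the same way. The first two concern dominance.

\begin{theorem}
\label{t:linear}
If $\alpha=1$ then $(\Theta_n)$ has an almost sure limit, and $\P(\D)=0$.
\end{theorem}

\begin{theorem}
\label{t:dom}
If $\alpha>1$ then $\P(\D)=1$.
\end{theorem}

To describe monopoly for $\alpha>1$, put
\begin{align*}
\rho_n=\frac{\sigma_{n+1}}{\tau_n},\qquad
\lambda_n=\frac{\sigma_{n+1}\sigma_{n-1}^\alpha}{\sigma_n^{\alpha+1}},\qquad
\lambda=\limsup_{n\to\infty}\lambda_n,\qquad
\theta=\lim_{n\to\infty}\alpha^{-n}\log\tau_n.
\end{align*}
As in~\cite{S}, statements involving $\theta$ presuppose that this limit exists
in $[0,\infty]$.

\begin{theorem}[Supercritical regime]
\label{t:super}
If $\alpha>1$ and $\theta=\infty$ then $\P(\M)=0$.
\end{theorem}

\begin{theorem}[Subcritical regime]
\label{t:sub}
Let $\alpha>1$ and $\theta=0$.
\begin{itemize}
\item[(a)] If $\sup_n\rho_n<\infty$ then $\P(\M)=1$.
\item[(b)] If $\rho_n\to\infty$ and $\lambda<1$ then $\P(\M)=1$.
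\item[(c)] If $\rho_n\to\infty$ then $\liminf_n\lambda_n=0$. So if, moreover,
$(\lambda_n)$ has a limit in $[0,\infty]$, then $\lambda=0$ and $\P(\M)=1$.
\item[(d)] In all cases, $\P(\M)=0$ if and only if
$\sum_n\sigma_{n+1}/\tau_n^\alpha=\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Critical regime]
\label{t:crit}
Let $\alpha>1$ and $0<\theta<\infty$. Then $\P(\M)=0$ if the series
$\sum_n\tau_{n+1}/\tau_n^\alpha$ diverges, and $0<\P(\M)<1$ if it converges.
\end{theorem}

\begin{remark}
In~\cite{S}, Theorem~\ref{t:dom} requires each of $(\sigma_n)$ and $(\rho_n)$
either to be bounded or to tend to infinity. These are the conditions (S)
and~(R), and (S) is also imposed in Theorem~\ref{t:sub}. We need neither.
\end{remark}

\begin{remark}
\label{r:false}
In place of (d), Theorem~1.4 of~\cite{S} asserts that $\P(\M)=0$ whenever
$\rho_n\to\infty$ and $\lambda>1$. This is the only assertion of the five
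theorems that we do not prove, and it is false: Section~\ref{s:sub} ends with a
sequence satisfying all its hypotheses for which $\P(\M)=1$. The argument
in~\cite[Lemma~6.2]{S} deduces the divergence of the series in (d) from the
ratio test, for which an upper limit greater than one is not enough. By (c),
using the lower limit instead would make the assertion vacuous.
\end{remark}

The ideas are as follows. A ball joins the bin that is currently behind with
probability at most $1/2$. Whatever the batch sizes, the gap between the bins is
therefore bounded below by a simple random walk, and so it exceeds any multiple
of $\sqrt{\tau_n}$ at some times $n$. After time $n$ the drift points away from
$1/2$, and all the remaining noise in the proportion has variance at most
$1/\tau_n$. This rules out convergence to $1/2$. It replaces the linearisation
and the characteristic function estimates of~\cite[Section~4]{S}.
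\smallskip

For monopoly, recall the heuristic of~\cite{S}: with large batches, a small
share is roughly raised to the power $\alpha$ at each step, but it cannot fall
below $1/\tau_n$. We observe that one only needs this recursion to hold as an
inequality between conditional means, because taking $\alpha^n$-th roots then
produces a supermartingale. Applied to the smaller share, this gives the
subcritical regime. Applied to the reciprocal of a share, it gives the other
two. No pathwise control of the binomial fluctuations is needed, and such
control takes up most of~\cite[Sections~6--8]{S}.
\smallskip

Several other ingredients have a history. Escaping an unstable point in two
steps, first reaching the scale of the noise and then staying away, is the
scheme of Pemantle~\cite{P}. Launay~\cite{L} implements it for constant batches
with Chebyshev's inequality and L\'evy's zero-one law, as we do. Convergence to
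$1/2$ could also be excluded by the general non-convergence theorems of Raimond
and Tarr\`es~\cite{RaT}, which we do not use. The infinite product in
Section~\ref{s:pos} appears in~\cite[Proposition~4.1]{Sch} and, for a related
urn, in~\cite{S2}. The variance bound in Section~\ref{s:linear} is a known way
to show that a martingale limit is non-zero, see~\cite{LPT, LP}. All of these
steps are proved below. We rely only on textbook facts, see~\cite{W}: the basic
convergence theorems and inequalities for martingales and conditional
expectations, the central limit theorem for a fair coin, and the zero-one laws
of Kolmogorov and L\'evy. The latter says that $\P(A\,|\,\F_n)\to\one_A$ almost
surely for every event $A$ determined by the process.
\smallskip

Section~\ref{s:pos} decides when monopoly has positive probability, and
Section~\ref{s:linear} deduces Theorem~\ref{t:linear}. The comparison with a
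coin is made in Section~\ref{s:away} and yields Theorem~\ref{t:dom} in
Section~\ref{s:dom}. Section~\ref{s:jensen} contains the supermartingale lemma.
It is applied to Theorem~\ref{t:sub} in Section~\ref{s:sub}, and to
Theorems~\ref{t:super} and~\ref{t:crit} in Section~\ref{s:crit}.
\smallskip

We close the introduction with some notation and elementary bounds. Write $\P_n$
and $\E_n$ for probability and expectation given $\F_n$. Each $\F_n$ is finite,
so adapted processes are integrable. The \emph{trailing} bin at time $n$ is the
one with fewer balls, or the first one in case of a tie. Its share is
\begin{align*}
Z_n=\min\{\Theta_n,1-\Theta_n\}\in[1/\tau_n,1/2].
\end{align*}
Let $L_{n+1}$ be the number of balls that this bin receives at time $n+1$. Since
$\psi(1-x)=1-\psi(x)$, the two bins obey the same rule, and the law of $L_{n+1}$
given $\F_n$ is $\mathrm{Bin}(\sigma_{n+1},\psi(Z_n))$. Clearly
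\begin{align}
\label{step}
\tau_{n+1}Z_{n+1}\le\tau_nZ_n+L_{n+1}.
\end{align}
The denominator of $\psi$ lies between $2^{1-\alpha}$ and $1$, so
\begin{align}
\label{psi}
x^\alpha\le\psi(x)\le2^{\alpha-1}x^\alpha,\qquad 0\le x\le1.
\end{align}
Further, for $\beta>1$,
\begin{align}
\label{sums}
\sum_{k=1}^\infty\frac{\sigma_k}{\tau_k}=\infty
\qquad\text{and}\qquad
\sum_{k>n}\frac{\sigma_k}{\tau_k^\beta}\le\int_{\tau_n}^\infty\frac{dx}{x^\beta}
=\frac{\tau_n^{1-\beta}}{\beta-1},
\end{align}
where the first series diverges because
$\sum_{n<k\le N}\sigma_k/\tau_k\ge1-\tau_n/\tau_N$, so that each of its tails is
at least one. Lastly, let
\begin{align*}
a_n=\frac{\sigma_{n+1}}{\tau_n^\alpha}
\qquad\text{and}\qquad
r_n=\sum_{k\ge n}a_k.
\end{align*}

\section{Possibility of monopoly}
\label{s:pos}

Whether monopoly can happen at all is settled by an exact formula.

\begin{lemma}
\label{l:pos}
For every $\alpha\ge1$, we have $\P(\M)>0$ if and only if $r_0<\infty$.
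\end{lemma}

\begin{proof}
Given $\F_n$, the first bin receives no balls after time $n$ with probability
\begin{align*}
\prod_{k\ge n}\big(1-\psi(T_n/\tau_k)\big)^{\sigma_{k+1}}.
\end{align*}
The numbers $\psi(T_n/\tau_k)$ lie in $(0,1)$ and tend to zero as $k\to\infty$.
Hence the product is positive exactly when
$\sum_{k\ge n}\sigma_{k+1}\psi(T_n/\tau_k)<\infty$, which by~\eqref{psi} means
$r_0<\infty$. The same holds for the second bin, and $\M$ is the union of these
events over all $n$ and both bins.
\end{proof}

\section{No feedback}
\label{s:linear}

For $\alpha=1$, a variance bound upgrades the absence of monopoly to the absence
of dominance.

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Here $\Theta_{k+1}-\Theta_k=(B_{k+1}-\sigma_{k+1}\Theta_k)/\tau_{k+1}$, so
$(\Theta_n)$ is a bounded martingale and has a limit $\Theta$, almost surely and
in $L^2$. By orthogonality of the increments and~\eqref{sums},
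\begin{align*}
\Theta_n^2\,\P_n(\Theta=0)\le\E_n(\Theta-\Theta_n)^2
=\sum_{k\ge n}\frac{\sigma_{k+1}}{\tau_{k+1}^2}\,
\E_n\big[\Theta_k(1-\Theta_k)\big]\le\frac{\Theta_n}{\tau_n}.
\end{align*}
Thus $\P(\Theta=0)\le\E[1/T_n]$ for all $n$. Since $r_0=\infty$ by~\eqref{sums},
Lemma~\ref{l:pos} gives $T_n\to\infty$ almost surely, and so $\P(\Theta=0)=0$.
Exchanging the bins gives $\P(\Theta=1)=0$.
\end{proof}

\section{Leaving the equilibrium}
\label{s:away}

From now on $\alpha>1$. We first compare the trailing bin with a fair coin.

\begin{lemma}
\label{l:coin}
Almost surely, $\limsup_n\sqrt{\tau_n}\,(1/2-Z_n)=\infty$.
\end{lemma}

\begin{proof}
We may construct the process from independent uniform variables $U_i$ on
$[0,1]$, sending ball number $i\in(\tau_n,\tau_{n+1}]$ to the bin trailing at
time $n$ if and only if $U_i\le\psi(Z_n)$. Let $H_n$ be the number of
$i\in(\tau_0,\tau_n]$ with $U_i\le1/2$. As $\psi(Z_n)\le1/2$,
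iterating~\eqref{step} gives $\tau_nZ_n\le\tau_0+H_n$, that is,
\begin{align*}
\sqrt{\tau_n}\,(1/2-Z_n)\ge G_n:=\frac{\tau_n/2-\tau_0-H_n}{\sqrt{\tau_n}}.
\end{align*}
By the central limit theorem, $\P(\limsup_nG_n\ge K)\ge\lim_n\P(G_n\ge K)>0$ for
every $K$. The event on the left is a tail event of $(U_i)$, so it has
probability one.
\end{proof}

\section{Dominance}
\label{s:dom}

The share of the trailing bin is a supermartingale, and Lemma~\ref{l:coin}
allows us to identify its limit.

\begin{proof}[Proof of Theorem~\ref{t:dom}]
The variables $\xi_{n+1}=(L_{n+1}-\sigma_{n+1}\psi(Z_n))/\tau_{n+1}$ are
martingale differences with $\E_n\xi_{n+1}^2\le\sigma_{n+1}/\tau_{n+1}^2$.
By~\eqref{sums} their series converges almost surely and in $L^2$, and
\begin{align}
\label{noise}
\E_n\Big(\sum_{k>n}\xi_k\Big)^2\le\frac1{\tau_n}.
\end{align}
We can write~\eqref{step} as
\begin{align}
\label{drift}
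Z_{n+1}\le\frac{\tau_nZ_n+L_{n+1}}{\tau_{n+1}}
=Z_n-\frac{\sigma_{n+1}}{\tau_{n+1}}\big(Z_n-\psi(Z_n)\big)+\xi_{n+1}.
\end{align}
On $[0,1/2]$ we have $\psi(x)\le x$, with equality only at the end points. Hence
$(Z_n)$ is a non-negative supermartingale, with an almost sure limit $Z$, and
\begin{align*}
\E\sum_{n\ge0}\frac{\sigma_{n+1}}{\tau_{n+1}}\big(Z_n-\psi(Z_n)\big)\le Z_0.
\end{align*}
In view of~\eqref{sums} this forces $Z=\psi(Z)$, so $Z\in\{0,1/2\}$ almost
surely.
\smallskip

On the event $\{Z=1/2\}$, summing~\eqref{drift} gives
$\sum_{k>n}\xi_k\ge1/2-Z_n\ge0$. By~\eqref{noise},
\begin{align*}
\tau_n(1/2-Z_n)^2\,\P_n(Z=1/2)\le1\qquad\text{for all }n.
\end{align*}
Lemma~\ref{l:coin} now shows that $\liminf_n\P_n(Z=1/2)=0$ almost surely. By
L\'evy's zero-one law, $Z=0$ almost surely.
\smallskip

It remains to exclude that the bins keep exchanging roles. By~\eqref{drift}, the
bin trailing at time $n$ has share at most $Z_n+\xi_{n+1}$ at time $n+1$. This
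tends to zero, so from some time on the same bin always trails. Thus
$\Theta_n\to0$ or $\Theta_n\to1$.
\end{proof}

\section{A doubly exponential bound}
\label{s:jensen}

The following lemma is behind all three regimes. The parameter $\theta$ will
enter through
\begin{align}
\label{theta}
\lim_{n\to\infty}\tau_n^{\alpha^{m-n}}=e^{\theta\alpha^m},\qquad m\in\N_0.
\end{align}

\begin{lemma}
\label{l:jensen}
Let $c>0$, and let $(W_n)_{n\ge m}$ be a non-negative adapted process such that
$\E_nW_{n+1}\le c^{\alpha-1}W_n^\alpha$ for all $n\ge m$. Then
\begin{align*}
\E_m\Big[\liminf_{n\to\infty}W_n^{\alpha^{m-n}}\Big]\le cW_m.
\end{align*}
\end{lemma}

\begin{proof}
For $n\ge m$ the exponent $\alpha^{m-n-1}$ is less than one, so by Jensen's
inequality
\begin{align*}
\E_n\big[(cW_{n+1})^{\alpha^{m-n-1}}\big]
\le\big(c\,\E_nW_{n+1}\big)^{\alpha^{m-n-1}}\le(cW_n)^{\alpha^{m-n}}.
\end{align*}
Hence $(cW_n)^{\alpha^{m-n}}$ is a supermartingale started at $cW_m$. Since
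$c^{\alpha^{m-n}}\to1$, the claim follows from Fatou's lemma.
\end{proof}

\section{Subcritical regime}
\label{s:sub}

Parts (a) and (b) of Theorem~\ref{t:sub} are special cases of a single
criterion.

\begin{prop}
\label{p:sub}
Let $\theta=0$, and assume that for some constant $K$
\begin{align}
\label{tail}
r_n\le K\,\frac{\tau_{n+1}}{\tau_n^\alpha}\qquad\text{for all }n.
\end{align}
Then $\P(\M)=1$.
\end{prop}

\begin{proof}
Fix $n$. On $\M^c$ the first bin eventually holds more than $2T_n$ balls, so
\begin{align*}
\sum_{k\ge n}B_{k+1}\one\{T_k\le2T_n\}\ge T_n.
\end{align*}
By~\eqref{psi}, the mean of this sum given $\F_n$ is at most
$2^{\alpha-1}(2T_n)^\alpha r_n$. Markov's inequality gives
$\P_n(\M^c)\le2^{2\alpha-1}T_n^{\alpha-1}r_n$. The same bound holds with
$\tau_n-T_n$ in place of $T_n$, and so by~\eqref{tail}
\begin{align*}
\P_n(\M^c)\le2^{2\alpha-1}(\tau_nZ_n)^{\alpha-1}r_n
\le\frac{4^\alpha K}{2}\,Z_n^{\alpha-1}\,\frac{\tau_{n+1}}{\tau_n}.
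\end{align*}
In particular, $\P_n(\M^c)\le1/2$ outside the event
\begin{align*}
\mathcal A_n=\Big\{\frac{\tau_n}{\tau_{n+1}}\le4^\alpha KZ_n^{\alpha-1}\Big\}\in\F_n.
\end{align*}
By L\'evy's zero-one law, almost surely on $\M^c$ the event $\mathcal A_n$ occurs
for all large $n$. It is therefore enough to show that each of the events
$\mathcal E_m=\bigcap_{n\ge m}\mathcal A_n$ is null.
\smallskip

Define $c$ by $c^{\alpha-1}=4^\alpha K+2^{\alpha-1}$. On $\mathcal A_n$ we have,
by~\eqref{step} and~\eqref{psi},
\begin{align*}
\E_nZ_{n+1}\le\frac{\tau_n}{\tau_{n+1}}Z_n+\psi(Z_n)\le c^{\alpha-1}Z_n^\alpha.
\end{align*}
Hence Lemma~\ref{l:jensen} applies to
$W_n=Z_n\prod_{m\le k<n}\one_{\mathcal A_k}$. On $\mathcal E_m$ we have
$1/\tau_n\le W_n\le1$, so $W_n^{\alpha^{m-n}}\to1$ by~\eqref{theta}. It follows
that
\begin{align*}
\P(\mathcal E_m)\le c\,\E Z_m.
\end{align*}
The left-hand side is non-decreasing in $m$, while the right-hand side tends to
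zero by Theorem~\ref{t:dom}. Thus $\P(\mathcal E_m)=0$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
(a) If $\rho_k\le\rho$ for all $k$ then
$a_k\le(1+\rho)^\alpha\sigma_{k+1}/\tau_{k+1}^\alpha$. So
$r_n=O(\tau_n^{1-\alpha})$ by~\eqref{sums}, and~\eqref{tail} holds.
\smallskip

(b) If $\rho_n\to\infty$ then $\tau_n\sim\sigma_n$, and therefore
\begin{align}
\label{ratio}
\lambda_n\sim\frac{a_n}{a_{n-1}}\sim\frac{\rho_n}{\rho_{n-1}^\alpha}.
\end{align}
For $\lambda<q<1$ we get $a_n\le qa_{n-1}$ for large $n$. Hence $r_n=O(a_n)$,
which implies~\eqref{tail}.
\smallskip

(c) Assume that $\liminf_n\lambda_n>0$. By~\eqref{ratio} there is $c$ such that
the deterministic sequence $W_n=1/\rho_n$ satisfies
$W_{n+1}\le c^{\alpha-1}W_n^\alpha$ for all $n$. Since $W_n\ge1/\tau_{n+1}$ and
$\theta=0$, Lemma~\ref{l:jensen} gives $1\le c/\rho_m$ for every $m$. This
contradicts $\rho_m\to\infty$. The second sentence of (c) then follows from (b).
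\smallskip

(d) This is Lemma~\ref{l:pos}.
\end{proof}

\begin{remark}
Here is the counterexample announced in Remark~\ref{r:false}. Define the batches
recursively by $\sigma_{n+1}=\rho_n\tau_n$, where
\begin{align*}
\rho_{2k}=k+1,\qquad\rho_{2k+1}=\lceil2(k+1)^\alpha\rceil,\qquad k\in\N_0.
\end{align*}
Then $\sigma_n\to\infty$, $\rho_n\to\infty$, and $\log\tau_n=O(n\log n)$, so
$\theta=0$. By~\eqref{ratio}, both $\lambda_n$ and $a_n/a_{n-1}$ tend to $2$
along odd $n$ and to $0$ along even $n$. Thus $\lambda=2$. On the other hand,
for large $n$ we have $a_{n+1}\le3a_n$ and $a_{n+2}\le a_n/2$, whence
$r_n\le8a_n$. Proposition~\ref{p:sub} gives $\P(\M)=1$.
\end{remark}

\section{Critical and supercritical regimes}
\label{s:crit}

To bound the probability of monopoly from above, we apply Lemma~\ref{l:jensen}
to the reciprocal of a share.

\begin{prop}
\label{p:upper}
Let $c=2^{1/(\alpha-1)}$. Then, with the convention $e^{-\infty}=0$,
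\begin{align*}
\P_m(\M)\le\frac{2c}{Z_m}\,e^{-\theta\alpha^m}\qquad\text{for all }m\in\N_0.
\end{align*}
\end{prop}

\begin{proof}
If $B\sim\mathrm{Bin}(N,p)$ then
$\E\frac1{1+B}=\int_0^1(1-p+ps)^N\,ds\le\frac1{Np}$. Since $T_n\ge1$, this
and~\eqref{psi} give
\begin{align*}
\E_n\frac1{\Theta_{n+1}}
=\E_n\frac{\tau_n+\sigma_{n+1}}{T_n+B_{n+1}}
\le\frac1{\Theta_n}+\E_n\frac{\sigma_{n+1}}{1+B_{n+1}}
\le\frac1{\Theta_n}+\frac1{\psi(\Theta_n)}
\le\frac2{\Theta_n^\alpha}.
\end{align*}
So Lemma~\ref{l:jensen} applies to $W_n=1/\Theta_n=\tau_n/T_n$. If $(T_n)$ is
bounded then $W_n^{\alpha^{m-n}}\to e^{\theta\alpha^m}$ by~\eqref{theta}. Hence
\begin{align*}
\P_m\big((T_n)\text{ is bounded}\big)\le\frac c{\Theta_m}\,e^{-\theta\alpha^m}
\le\frac c{Z_m}\,e^{-\theta\alpha^m}.
\end{align*}
Adding the same bound for the second bin completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
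Take $m=0$ in Proposition~\ref{p:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
We have $\tau_{n+1}/\tau_n^\alpha=a_n+\tau_n^{1-\alpha}$, and
$\sum_n\tau_n^{1-\alpha}<\infty$ because $\theta>0$. By Lemma~\ref{l:pos},
$\P(\M)>0$ if and only if $\sum_n\tau_{n+1}/\tau_n^\alpha<\infty$.
\smallskip

It remains to check that $\P(\M)<1$. Every integer in $[T_0,T_0+\tau_m-\tau_0]$
is attained by $T_m$ with positive probability, so $\P(Z_m\ge1/3)>0$ for all
large $m$. On this event Proposition~\ref{p:upper} gives
$\P_m(\M)\le6c\,e^{-\theta\alpha^m}$, which is less than one for large $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D}
B.~Davis.
Reinforced random walk.
\emph{Probab. Theory Related Fields} 84 (1990), 203--229.

\bibitem{DFM}
E.~Drinea, A.~Frieze and M.~Mitzenmacher.
Balls and bins models with feedback.
\emph{Proc. 13th ACM-SIAM Symposium on Discrete Algorithms} (2002), 308--315.

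\bibitem{EP}
F.~Eggenberger and G.~P\'olya.
\"Uber die Statistik verketteter Vorg\"ange.
\emph{Z. Angew. Math. Mech.} 3 (1923), 279--289.

\bibitem{KK}
K.~Khanin and R.~Khanin.
A probabilistic model for the establishment of neuron polarity.
\emph{J. Math. Biol.} 42 (2001), 26--40.

\bibitem{LPT}
D.~Lamberton, G.~Pag\`es and P.~Tarr\`es.
When can the two-armed bandit algorithm be trusted?
\emph{Ann. Appl. Probab.} 14 (2004), 1424--1454.

\bibitem{LP}
S.~Laruelle and G.~Pag\`es.
Nonlinear randomized urn models: a stochastic approximation viewpoint.
arXiv:1311.7367.

\bibitem{L}
M.~Launay.
Urns with simultaneous drawing.
arXiv:1201.3495.

\bibitem{P}
R.~Pemantle.
Nonconvergence to unstable points in urn models and stochastic approximations.
\emph{Ann. Probab.} 18 (1990), 698--712.

\bibitem{RaT}
O.~Raimond and P.~Tarr\`es.
Non-convergence to unstable equilibriums for continuous-time and discrete-time
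stochastic processes.
arXiv:2311.02978.

\bibitem{RuT}
W.~M.~Ruszel and D.~Thacker.
Positive reinforced generalized time-dependent P\'olya urns via stochastic
approximation.
\emph{J. Theoret. Probab.} 37 (2024), 2859--2885.

\bibitem{Sch}
B.~Schapira.
Vertex reinforced branching random walks and generalized time-dependent P\'olya
urns.
arXiv:2607.16707.

\bibitem{S}
N.~Sidorova.
Time-dependent balls and bins model with positive feedback.
arXiv:1809.02221.

\bibitem{S2}
N.~Sidorova.
Time-dependent P\'olya urn.
arXiv:1807.04844.

\bibitem{W}
D.~Williams.
\emph{Probability with Martingales.}
Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
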